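\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\A}{{\mathbb A}}
\newcommand{\Ad}{{\mathbf A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\Fbar}{{\overline{\F}}}
\newcommand{\Ybar}{{\overline{Y}}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\calY}{{\mathcal Y}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
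\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\newcommand{\defi}[1]{\textsf{#1}}
\numberwithin{equation}{section}

\title{Nets of plane cubics and odd order obstructions on general K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, with no machine computation, of a theorem of Berg and V\'arilly-Alvarado: a Brauer class of order $3$ can obstruct the Hasse principle on a K3 surface over $\Q$ of degree $2$ and geometric Picard rank $1$. Our surface is the double plane $w^2=q^3+aq+b$, where $a$ and $b$ are the classical invariants of a net of plane cubics and $q$ is a quadratic form. The net controls the local invariants at almost all primes, and congruences on $q$ control the rest. The primes of bad reduction of the surface never need to be determined.
\end{abstract}

\maketitle

\section{Introduction}

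This paper uses Jacobians of plane cubic curves to construct K3 surfaces over $\Q$ that violate the Hasse principle. A point of one of our surfaces determines a plane cubic and a divisor class of degree $0$ on it. The obstruction to representing that class by a rational divisor is a $3$-torsion Brauer class, whose local invariants can be read off from the basic theory of elliptic curves over $\Q_p$.

\subsection*{Odd order obstructions}
Let $Y$ be a smooth projective geometrically integral variety over $\Q$, and put $\Ybar:=Y\times_\Q\Qbar$. By global reciprocity, for each $\alpha\in\Br Y$ the set
\[
Y(\Ad_\Q)^{\{\alpha\}}:=\Big\{(P_p)\in Y(\Ad_\Q) : \sum_{p\le\infty}\inv_p\alpha(P_p)=0\Big\}
\]
contains $Y(\Q)$. We write $\Br_0(Y)$ for the image of $\Br\Q$ in $\Br Y$, and $\Br_1(Y)$ for the group of \defi{algebraic} classes, those that vanish on $\Ybar$. The other classes are \defi{transcendental}.

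Hassett and V\'arilly-Alvarado~\cite{HVA13} found a transcendental class of order $2$ obstructing the Hasse principle on a K3 surface of geometric Picard rank $1$. Ieronymou and Skorobogatov~\cite{IS15} asked whether a class of odd order can give such an obstruction on any K3 surface. Algebraic examples of order $3$ on diagonal double sextics are due to Corn and Nakahara~\cite{CN18}, and were later studied in families by Gvirtz, Loughran and Nakahara~\cite{GLN22}. The transcendental case was settled by Berg and V\'arilly-Alvarado, and it is their theorem that we reprove.

\begin{theorem}[{\cite[Theorem~1.1]{BVA20}}]\label{thm:main}
There are a K3 surface $Y/\Q$ of degree $2$ and a class $\alpha\in\Br Y[3]$ with
\[
Y(\Ad_\Q)\neq\emptyset,\qquad Y(\Ad_\Q)^{\{\alpha\}}=\emptyset,\qquad\text{and}\qquad\Pic\Ybar\cong\Z.
\]
Consequently $\Br_1(Y)=\Br_0(Y)$, and algebraic classes do not obstruct the Hasse principle on $Y$.
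\end{theorem}

The proof in~\cite{BVA20} supplies a numerical equation for $Y$. Ours does not, because two of our choices are made with Hilbert's irreducibility theorem. In return, every step can be checked by hand.

\subsection*{Nets of plane cubics}
Let $F_t=t_0F_0+t_1F_1+t_2F_2$ be a net of ternary cubic forms. The Jacobian of the curve $F_t=0$ has an equation $w^2=x^3+a(t)x+b(t)$, with $a$ and $b$ forms of degrees $4$ and $6$. Substituting a quadratic form $q(t)$ for $x$ gives a double sextic
\begin{equation}\label{eq:Y}
Y_q\colon\quad w^2=f_q(t):=q(t)^3+a(t)q(t)+b(t)\qquad\text{in }\PP(1,1,1,3).
\end{equation}
When $Y_q$ is smooth, it is a K3 surface of degree $2$. It lies in the threefold swept out by the Jacobians. Dolgachev and Gross~\cite[\S5]{DG94} showed that, for a general complex net, a smooth model of this threefold has Brauer group $\Z/3\Z$, and deduced that it is not rational. Their example is the closest precedent we know for our Brauer class. To our knowledge the surfaces $Y_q$ have not been used for arithmetic purposes before.

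\subsection*{Highlights}
As in~\cite{BVA20}, we make $\alpha$ nontrivial at all local points over one prime and trivial at all other places, starting from a cubic form with no zero at that prime. The steps needed to do this become shorter, as follows.

\begin{enumerate}[leftmargin=*]
\item In~\cite{BVA20} the class comes from a cubic fourfold fibered in sextic del Pezzo surfaces, by way of~\cite{AHTVA19,Kuz21} and a comparison of two constructions of Severi--Brauer surfaces. Here it is the value of a boundary map, and one residue argument shows that it is unramified (\S\ref{sec:class}).

\medskip

\item In~\cite{BVA20} one must factor an integer of several hundred digits and examine the singularities of $Y$ modulo its prime factors. Here $\alpha$ vanishes whenever the plane cubic has a point. This disposes of all primes outside a finite set that depends on the net alone. We choose $q$ afterwards, and its denominators take care of that finite set (\S\ref{sec:local}).

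\medskip

\item In~\cite{BVA20} the Picard rank is found by counting points in characteristic $13$ and searching for tritangent lines. Here we let $q$ tend to infinity. The limit of $Y_q$ is the Jacobian of a surface of bidegree $(2,3)$ in $\PP^1\times\PP^2$, to which the Noether--Lefschetz theorem applies (\S\ref{sec:net} and \S\ref{ss:picard}). This is an instance of Shah's degeneration of a sextic to a triple conic~\cite{Sha80}. The use of Hilbert irreducibility to control Picard ranks goes back to Terasoma~\cite{Ter85}, and to Ellenberg~\cite{Ell04} for K3 surfaces of arbitrary degree.
\end{enumerate}

\section{Brauer classes associated to plane cubics}\label{sec:class}

\subsection{Jacobians}
Let $G(z_0,z_1,z_2)$ be a cubic form over a field $K$ of characteristic $0$, and let $C\subset\PP^2_K$ be its zero locus. We need two classical results. The first is the formula for the Jacobian; see~\cite{AKM01}, or~\cite[Theorem~4.4 and \S7]{Fis08}, in whose notation $A=-27c_4$ and $B=-54c_6$.

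\begin{theorem}\label{thm:jacobian}
There are forms $A$ and $B$ over $\Z$, of degrees $4$ and $6$ in the coefficients of $G$, with the following properties. The form $\Delta:=4A^3+27B^2$ is irreducible over $\C$, and $C$ is a smooth curve if and only if $\Delta(G)\neq0$. In that case the Jacobian of $C$ is
\[
E\colon\quad w^2=x^3+A(G)x+B(G).
\]
If $G=d_0z_0^3+d_1z_1^3+d_2z_2^3$, then $A(G)=0$ and $B(G)=-3(324\,d_0d_1d_2)^2$.
\end{theorem}

Suppose that $C$ is smooth. The Leray spectral sequence gives an exact sequence
\begin{equation}\label{eq:leray}
0\to\Pic C\to\Pic_{C/K}(K)\to\Br K\to\Br C,
\end{equation}
and restricting to degree $0$ we obtain the \defi{obstruction map} $\delta_C\colon E(K)\to\Br K$. The values of this homomorphism vanish in $\Br C$. Therefore $\delta_C=0$ if $C(K)\ne\emptyset$. Also $3\delta_C=0$ in all cases, since a line cuts out a zero-cycle of degree $3$ on $C$. Nothing we say about $\delta_C$ depends on the isomorphism chosen between $E$ and $\Pic^0_{C/K}$.

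The second result combines Tate's theorem that the pairing $\HH^1(\Q_p,E)\times E(\Q_p)\to\Br\Q_p$ is nondegenerate~\cite{Tat57} with Lichtenbaum's identification of $\delta_C$ as pairing with the class of $C$~\cite[pp.~1213--1216]{Lic68}; see also~\cite[\S3.1]{CK12}.

\begin{theorem}[Tate, Lichtenbaum]\label{thm:duality}
If $K=\Q_p$ and $C(\Q_p)=\emptyset$, then $\delta_C\neq0$.
\end{theorem}

\subsection{The class on the K3 surface}
Given a net $F_t=t_0F_0+t_1F_1+t_2F_2$, put $a(t):=A(F_t)$ and $b(t):=B(F_t)$. Write $C_t$ and $E_t$ for the curves $C$ and $E$ attached to $G=F_t$.

\begin{defn}
A net over $\Q$ is \defi{admissible} if its generic member is smooth and there is no $t\in\Qbar^3\setminus\{0\}$ for which $F_t$ is zero or a product of three linear forms over $\Qbar$.
\end{defn}

The reason for this definition is the following observation, which we use twice.
\begin{enumerate}
\item[($*$)] \emph{A nonzero cubic form over a perfect field $\kappa$ that is not a product of linear forms over $\overline\kappa$ has an absolutely irreducible factor of multiplicity $1$ defined over $\kappa$.}
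\end{enumerate}
Indeed, over $\overline\kappa$ the form has, up to scalars, exactly one irreducible factor of degree at least $2$.

\begin{prop}\label{prop:class}
Let $F_t$ be an admissible net, and let $q$ be a quadratic form over $\Q$ such that $Y=Y_q$ is smooth. There are a class $\alpha\in\Br Y[3]$ and a dense open set $U\subset Y$ such that, for every field $K\supseteq\Q$ and every $P=(t,w)\in U(K)$, the curve $C_t$ is smooth and
\begin{equation}\label{eq:evaluation}
\alpha(P)=\delta_{C_t}\big(q(t),w\big).
\end{equation}
\end{prop}

\begin{proof}
Equation~\eqref{eq:Y} says that $(q(t),w)$ lies on $E_t$. Rescaling $(t,w)$ changes neither $C_t$ nor the isomorphism class of $E_t$ with this point, so we may work in the chart $t_0=1$. Over a small enough dense open set $U\subset Y$, the curves $C_t$ form a smooth family $\calC\to U$. Apply Theorem~\ref{thm:jacobian} over $\Q(Y)$ and shrink $U$, so that $\Pic^0_{\calC/U}$ is identified with the family $E_t$. Let $\alpha$ be the image of the section $(q(t),w)$ under the Leray boundary map $\Pic_{\calC/U}(U)\to\Br U$. This map commutes with base change, which gives~\eqref{eq:evaluation}. Taking $K=\Q(Y)$, we see that $3\alpha=0$ and that $\alpha$ vanishes in $\Br\Q(\calC)$.

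By purity~\cite[\S3.7]{CTS21}, the class $\alpha$ lies in $\Br Y$ if its residue along each prime divisor of $Y$ is zero. Let $R$ be the local ring of such a divisor, with residue field $\kappa$, and scale $t$ to be primitive in $R^3$. By admissibility and ($*$), the closed fiber of $\{F_t=0\}\subset\PP^2_R$ has a geometrically integral component of multiplicity $1$. This component defines a discrete valuation of $\Q(\calC)$ with ramification index $1$ over $R$, and $\kappa$ is algebraically closed in its residue field $L$. Hence the map $\HH^1(\kappa,\Q/\Z)\to\HH^1(L,\Q/\Z)$ is injective. It sends the residue of $\alpha$ to the residue of $\alpha_{\Q(\calC)}=0$~\cite[\S1.4]{CTS21}, so the residue of $\alpha$ is zero.
\end{proof}

\section{Choice of the net}\label{sec:net}

We first recall a standard specialization lemma~\cite{Ter85,And96}, with its proof.

\begin{lemma}\label{lem:hilbert}
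Let $\calX\to V$ be a smooth projective family of K3 surfaces over an open set $V\subset\A^n_\Q$, and suppose that some fiber over $V(\C)$ has Picard rank $\rho$. Then, for $m\ge1$, each coset of $m\Z^n$ in $\Z^n$ contains a point $u\in V(\Q)$ such that $\calX_u$ has geometric Picard rank at most $\rho$.
\end{lemma}

\begin{proof}
Fix a prime $\ell$. Let $\Pi\subset\GL_{22}(\Z_\ell)$ be the image of the arithmetic fundamental group of $V$, acting on $\HH^2(-,\Z_\ell(1))$ of a geometric fiber. By Serre's form of Hilbert's theorem~\cite[\S10.6]{Ser97}, the map $\Gal(\Qbar/\Q)\to\Pi$ defined by $u\in V(\Q)$ is surjective for all $u$ outside a thin set. A thin set contains no coset of $m\Z^n$~\cite[\S13.1]{Ser97}, so we can take such a $u$ in the given coset.

The geometric Picard group of $\calX_u$ is fixed pointwise by an open subgroup of $\Gal(\Qbar/\Q)$. It is thus fixed by a finite index subgroup of $\Pi$, and so by one of $\pi_1(V(\C),u)$. Its classes therefore extend to flat sections of $\HH^2$ over a connected finite \'etale cover of $V_\C$. By Deligne's theorem of the fixed part~\cite[\S4.1]{Del71}, a global flat section that has type $(1,1)$ at one point has type $(1,1)$ everywhere. Hence every complex fiber has Picard rank at least that of $\calX_u\times_\Q\C$.
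\end{proof}

Let $q_0:=t_0t_2-t_1^2$, and let $Q\cong\PP^1$ be the conic $q_0=0$. Given a net, let $W\to Q$ be the projective Weierstrass fibration $w^2=x^3+a(t)x+b(t)$, taken over $\C$.

\begin{prop}\label{prop:net}
There is an admissible net with integer coefficients such that
\begin{enumerate}
\item $F_0\equiv z_0^3+2z_1^3+7z_2^3\pmod{7^3}$, and
\item $W$ is a smooth K3 surface of Picard rank $2$, and $W\to Q$ has no nonzero section.
\end{enumerate}
\end{prop}

\begin{proof}
Nets are parametrized by $\A^{30}$. There is a dense open set $V\subset\A^{30}_\Q$ on which the following three conditions hold.
\begin{itemize}[leftmargin=*]
\item The net is admissible. Indeed, products of linear forms make up a closed subset of dimension $6$ in the space $\PP^9$ of cubics, and a general plane misses it.
\item The form $\Delta(F_t)$ has $24$ simple zeros on $Q$. Indeed, a general conic in $\PP^9$ is transverse to the reduced hypersurface $\Delta=0$.
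\item The surface $X:=\{F_t(z)=0\}\subset Q\times\PP^2$ is a smooth K3 surface. Indeed, the substitution $t=(u_0^2,u_0u_1,u_1^2)$ identifies $\A^{30}$ with the space of all forms of bidegree $(2,3)$ on $\PP^1\times\PP^2$.
\end{itemize}
The Noether--Lefschetz theorem says that a very general member of a complete very ample linear system on a smooth complex projective threefold has the same Picard rank as the threefold, provided its $h^{2,0}$ exceeds that of the threefold (\cite{Moi67}; see also~\cite[\S3.3]{Voi03}). So a very general $X$ has Picard rank $2$. By Lemma~\ref{lem:hilbert}, there is an integral net in $V$ that satisfies (1) and for which $X_\C$ has Picard rank at most $2$.

It remains to prove (2). Let $C$ and $E$ be the generic fibers of $X_\C\to Q$ and $W\to Q$, which are curves over $K=\C(Q)$. The group $\Pic C$ is a quotient of $\Pic(X_\C)/\Z[\text{fiber}]$, so it is finitely generated of rank at most $1$. Its degree $0$ part is therefore finite. That part equals $E(K)$, by~\eqref{eq:leray} and Tsen's theorem $\Br K=0$.

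Since the discriminant has $24$ simple zeros, $W$ is a smooth K3 surface with irreducible fibers. Thus $E(K)$ is the quotient of $\Pic W$ by the span of a fiber and the zero section~\cite[Chapter~11]{Huy16}. This span is unimodular, so it is a direct summand of the free group $\Pic W$. The finite group $E(K)$ is then torsion-free, hence zero, and (2) follows.
\end{proof}

We fix such a net for the rest of the paper.

\section{Local invariant computations}\label{sec:local}

In this section $q$ is a quadratic form over $\Q$ such that $Y=Y_q$ is smooth, and $\alpha$ and $U$ are as in Proposition~\ref{prop:class}. Let $p$ be a prime, with valuation $v$. We write points of $Y(\Q_p)$ as $P=(t,w)$ with $t\in\Z_p^3$ primitive, so that $a(t),b(t)\in\Z_p$. The function $P\mapsto\alpha(P)$ is locally constant and $U(\Q_p)$ is dense in $Y(\Q_p)$. Hence all its values are taken on $U(\Q_p)$, where~\eqref{eq:evaluation} applies.

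\subsection{Almost all primes}

\begin{lemma}\label{lem:good}
There is a finite set of primes $S$, containing $7$ and independent of $q$, with the following property. If $p\notin S$ and $q\in\Z_p[t]$, then $Y(\Q_p)\ne\emptyset$ and $\alpha(P)=0$ for all $P\in Y(\Q_p)$.
\end{lemma}

\begin{proof}
Two statements hold over $\Qbar$. First, no $F_t$ with $t\ne0$ is zero or a product of linear forms. Second, there are no forms $q'$ and $g$, of degrees $2$ and $3$, with $f_{q'}=g^2$; otherwise $(q',g)$ would be a nonzero section of $W\to Q$. Each statement says that a fixed scheme of finite type over $\Z$ has no $\Qbar$-point. So both hold over $\Fbar_p$ for all $p$ outside a finite set $S$, which we take to contain $7$.

Let $p\notin S$. Modulo $p$, the polynomial $w^2-f_q(t)$ is then absolutely irreducible. By ($*$), for each primitive $t\in\Z_p^3$ the reduction of $F_t(z)$ has an absolutely irreducible factor of multiplicity $1$ over $\F_p$. The Lang--Weil estimate~\cite{LW54} shows that a polynomial over $\F_p$ with such a factor has a nonsingular zero, once $p$ exceeds a bound depending only on its degree and number of variables. Enlarge $S$ to include the primes up to these bounds. The origin is a singular zero of both polynomials, so Hensel's lemma gives $Y(\Q_p)\neq\emptyset$ and $C_t(\Q_p)\neq\emptyset$ for all $t$. The latter implies $\delta_{C_t}=0$ whenever $C_t$ is smooth.
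\end{proof}

\subsection{Trivial invariants at a given prime}
For each prime $p$, choose $T^2+c_1T+c_2\in\Z[T]$ irreducible modulo $p$, and put
\[
n_p:=t_0^2+c_1t_0t_1+c_2t_1^2+pt_2^2.
\]
Then $v(n_p(t))\in\{0,1\}$ for every primitive $t\in\Z_p^3$.

\begin{lemma}\label{lem:trivial}
If $q\in p^{-4}n_p+\Z_p[t]$, then $Y(\Q_p)\ne\emptyset$ and $\alpha(P)=0$ for all $P\in Y(\Q_p)$.
\end{lemma}

\begin{proof}
The value $f_q(1,0,0)$ lies in $p^{-12}(1+p^4\Z_p)$, so it is a square and $Y(\Q_p)\neq\emptyset$.

Let $(t,w)\in U(\Q_p)$ and $x=q(t)$. Then $v(x)\le-3$, so $2v(w)=3v(x)$ and the integer $v(x/w)=-v(x)/2$ is at least $2$. Thus $(x,w)$ lies in $\widehat E(p^2\Z_p)$, where $\widehat E$ is the formal group of the integral equation $E_t$. This subgroup is contained in $3\widehat E(p\Z_p)$. For $p\ne3$ the reason is that multiplication by $3$ is invertible on $\widehat E$. For $p=3$, the formal logarithm identifies $\widehat E(3^i\Z_3)$ with $3^i\Z_3$ for all $i\geq1$~\cite[IV.6.4]{Sil09}. Since $3\delta_{C_t}=0$, we conclude that $\delta_{C_t}(x,w)=0$.
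\end{proof}

\subsection{Nontrivial invariants at $7$}

\begin{lemma}\label{lem:seven}
If $q\in7^{-5}(t_1^2+t_2^2)+7\Z_7[t]$, then $Y(\Q_7)\ne\emptyset$ and $\alpha(P)\ne0$ for all $P\in Y(\Q_7)$.
\end{lemma}

\begin{proof}
Let $t\in\Z_7^3$ be primitive, and let $m=\min(v(t_1),v(t_2))$. As $-1$ is not a square modulo $7$, we have $v(t_1^2+t_2^2)=2m$. If $m\le2$, then $v(q(t))=2m-5$ is odd and negative. In that case $v(f_q(t))=3v(q(t))$ is odd, and no point of $Y(\Q_7)$ lies over $t$.

Suppose then that $m\ge3$, and scale $t$ so that $t_0=1$. We have
\[
q(t)\in7\Z_7\qquad\text{and}\qquad F_t\equiv z_0^3+2z_1^3+7z_2^3\pmod{7^3}.
\]
Theorem~\ref{thm:jacobian} now gives
\begin{equation}\label{eq:seven}
a(t)\equiv0,\qquad f_q(t)\equiv b(t)\equiv-3\cdot648^2\cdot7^2\pmod{7^3}.
\end{equation}
Since $-3$ is a square modulo $7$, the value $f_q(t)$ is a square in $\Q_7$. Hence $Y(\Q_7)\neq\emptyset$.

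The curve $C_t$ has no $\Q_7$-point. Indeed, $-2$ is not a cube modulo $7$, so an integral zero of $F_t$ has $7\mid z_0$ and $7\mid z_1$, and then reduction modulo $49$ gives $7\mid z_2$. By~\eqref{eq:seven} we have $v(\Delta(F_t))=4$. So $C_t$ is smooth, and by Theorem~\ref{thm:duality} the image of $\delta_{C_t}$ is all of $(\Br\Q_7)[3]\cong\Z/3\Z$.

It also follows that the equation $E_t$ is minimal, with cuspidal reduction $w^2=x^3$. Let $E^0\subset E_t(\Q_7)$ be the subgroup of points with nonsingular reduction. Because the reduction is additive, $E^0$ is a pro-$7$ group of index at most $4$~\cite[VII.2.1, VII.2.2, VII.6.1]{Sil09}. A pro-$7$ group is $3$-divisible, so $E^0\subseteq\ker\delta_{C_t}$. The kernel has index $3$, which forces $E^0=\ker\delta_{C_t}$. Finally, a point $(q(t),w)$ of $E_t(\Q_7)$ reduces to the cusp, since $q(t)\in7\Z_7$. Therefore $\delta_{C_t}(q(t),w)\neq0$.
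\end{proof}

\section{A counterexample to the Hasse principle}\label{sec:example}

\subsection{The quadratic form}
Let $S$ be as in Lemma~\ref{lem:good}. By the Chinese remainder theorem, there is a quadratic form $q_1$ over $\Q$ with
\begin{equation}\label{eq:congruences}
q_1\in
\begin{cases}
\Z_p[t] & \text{for } p\notin S,\\
p^{-4}n_p+\Z_p[t] & \text{for } p\in S\setminus\{7\},\\
7^{-5}(t_1^2+t_2^2)+7\Z_7[t] & \text{for } p=7.
\end{cases}
\end{equation}
Adding a form in $7\Z[t]$ preserves these conditions. After adding a large multiple of $7t_0^2$, we may thus assume that $f_{q_1}(1,0,0)>0$. We will take $q=q_1+\lambda q_0$ with $\lambda\in7\Z$.

\subsection{Picard rank 1}\label{ss:picard}

\begin{prop}\label{prop:picard}
There is a $\lambda\in7\Z$ such that $Y_{q_1+\lambda q_0}$ is smooth and has geometric Picard rank $1$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:hilbert}, it suffices to find one such $\lambda$ in $\C$. Consider the proper family $\calY\subset\PP(1,1,1,2,3)\times\C\to\C$, with coordinates $(t_0,t_1,t_2,x,w)$ and parameter $s$, given by
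\[
w^2=x^3+a(t)x+b(t),\qquad s\big(x-q_1(t)\big)=q_0(t).
\]
For $s\neq0$, eliminating $x$ shows that $\calY_s\cong Y_{q_1+q_0/s}$. The fiber $\calY_0$ has a single point with $t=0$, namely $o=(0:0:0:1:1)$. The rest of $\calY_0$ is $W$ minus its zero section, and is smooth.

Near $o$ we can scale the coordinates so that $w=x$. The first equation then determines $x$ as a holomorphic function $x(t)$ with $x(0)=1$, and the second becomes
\[
s=\frac{q_0(t)}{x(t)-q_1(t)}=t_0t_2-t_1^2+(\text{higher order terms}).
\]
So $\calY$ is smooth at $o$, and $\calY_0$ has an ordinary double point there. In particular $\calY_s$ is smooth for small $s\ne0$. After the base change $s=r^2$, Atiyah's simultaneous resolution~\cite{Ati58} gives a smooth proper family $(Z_r)$ over a small disc. It maps to $\calY$, with $Z_r=\calY_{r^2}$ for $r\neq0$, and with $Z_0$ the minimal resolution of $\calY_0$. Being a deformation of a K3 surface, $Z_0$ is a K3 surface. It is birational to $W$, hence isomorphic to $W$, and so it has Picard rank $2$.

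Identify all the lattices $\HH^2(Z_r,\Z)$ with one lattice $\Lambda$. Choose nonzero holomorphic $2$-forms $\omega_r$ on $Z_r$, depending holomorphically on $r$, so that $\Pic Z_r=\Lambda\cap\omega_r^\perp$. For each $\gamma\in\Lambda\setminus\Pic Z_0$, the function $r\mapsto\gamma\cdot\omega_r$ has only countably many zeros. We can therefore choose $r\ne0$ with $\Pic Z_r\subseteq\Pic Z_0$.

Suppose that $\Pic Z_r$ has rank $2$. As it is primitive in $\Lambda$, it equals $\Pic Z_0$. It then contains the class $e$ of the exceptional curve over $o$. We have $e^2=-2$ and $e\cdot h=0$, where $h\in\Lambda$ is the pullback of $\calO(6)$ from the weighted projective space. By Riemann--Roch, $e$ or $-e$ is effective on $Z_r$. This is impossible, because $h$ is ample on $Z_r$. Hence $\lambda=r^{-2}$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\lambda$ as in Proposition~\ref{prop:picard}, and put $q=q_1+\lambda q_0$. Then $Y=Y_q$ is a K3 surface of degree $2$ over $\Q$ with $\Pic\Ybar\cong\Z$. Let $\alpha\in\Br Y[3]$ be the class of Proposition~\ref{prop:class}.

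Since $q_0(1,0,0)=0$, we have $f_q(1,0,0)=f_{q_1}(1,0,0)>0$, so $Y(\R)\neq\emptyset$. The class $\alpha$ vanishes on $Y(\R)$, because $\Br\R$ has no $3$-torsion. The form $q$ satisfies~\eqref{eq:congruences}, so one of Lemmas~\ref{lem:good}, \ref{lem:trivial} and~\ref{lem:seven} applies at each prime. Thus $Y(\Ad_\Q)\neq\emptyset$, and every adelic point $(P_p)$ satisfies
\[
\sum_{p\le\infty}\inv_p\alpha(P_p)=\inv_7\alpha(P_7)\ne0.
\]
Hence $Y(\Ad_\Q)^{\{\alpha\}}=\emptyset$.

Finally, the Galois group fixes the ample generator of $\Pic\Ybar$, so $\HH^1(\Q,\Pic\Ybar)=0$. The Hochschild--Serre spectral sequence embeds $\Br_1(Y)/\Br_0(Y)$ in this group. All algebraic classes therefore come from $\Br\Q$, and by reciprocity they give no obstruction.
\end{proof}

\end{document}
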